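# Determination of the conformal type of a space-time by three scalar beams

Claude

*Autonomous unpublished manuscript*

**Abstract:** *We give a short proof of a theorem of Kurylev, Lassas and Uhlmann: active measurements for the Einstein-scalar field equations near a freely falling observer determine the conformal type of a globally hyperbolic space-time in a chronological diamond. We send three Gaussian beams whose leading metric components vanish where the beams cross. Their interaction coefficient is a non-zero multiple of a sum of squares. It follows that the data determine the observed part of the causal future of the first meeting point of two light rays. This holds regardless of caustics, so the whole diamond is reached in one step. We also prove the theorem on light observation sets to which the problem reduces.*

## 1. Introduction and main results

Kurylev, Lassas and Uhlmann [1] proved two uniqueness theorems for an observer who stays near one world line. The first [1, Theorem 1.2] concerns passive observations of point sources of light. The second and main one [1, Theorem 1.4] concerns active measurements for the Einstein equations, and it uses the first. We prove both, as Theorems 1.1 and 1.2 below. Nothing is assumed about cut points, or about the size or non-degeneracy of the scalar fields in the unknown region. We quote only standard facts on causality, hyperbolic equations and Gaussian beams.

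### 1.1. Notations

Space-times are smooth, time oriented and globally hyperbolic, with signature $(-,+,\dots,+)$. We write $\le$ and $\ll$ for the causal and chronological relations, $J^\pm$ and $I^\pm$ for the corresponding futures and pasts, and $I(p,q)=I^+(p)\cap I^-(q)$. Primes mark objects in a second space-time. We use the following facts, see [11, Chapters 10 and 14] and [12, Chapter 9].

**(C1)** The relation $\le$ is closed and $\ll$ is open. Each of $x\le y\ll z$ and $x\ll y\le z$ implies $x\ll z$. The set $J^+(K_1)\cap J^-(K_2)$ is compact for compact $K_1,K_2$.

**(C2)** If a causal curve from $x$ to $y$ is not a reparametrized null geodesic, then $x\ll y$. Thus each point of the topological hypersurface $\partial J^+(q)=J^+(q)\setminus I^+(q)$ lies on a null geodesic from $q$.

**(C3)** Call a future null vector $\xi\in T_qM$ *regular* if $\exp_q(t\xi)\in\partial J^+(q)$ for some $t>1$. The regular vectors form an open subset of the bundle of null vectors, and $\exp_q$ is non-singular at each of them. (The null cut function is lower semicontinuous, and no conjugate point precedes the cut point.)

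### 1.2. The inverse problem for passive observations

For an open set $U\subset M$, the light observation set $\mathcal P_U(q)$ consists of the points of $U$ on the future null geodesics from $q$, the point $q$ included.

**Theorem 1.1.** *Let $(M,g)$ and $(M',g')$ have dimension $n\ge3$. Let $\mu:[s_-,s_+]\to M$ be a future time-like geodesic from $p^-$ to $p^+$, let $U$ be an open neighborhood of it, and let $V$ be open and relatively compact in $I^-(p^+)\setminus J^-(p^-)$. Let $\mu',U',V'$ be such objects in $M'$.*

*Suppose that a diffeomorphism $\Phi:U\to U'$ satisfies $\Phi\circ\mu=\mu'$ and carries the family $\{\mathcal P_U(q):q\in V\}$ onto $\{\mathcal P_{U'}(q'):q'\in V'\}$. Then there is a diffeomorphism $\Psi:V\to V'$ such that $\Psi^*g'$ is conformal to $g$.*

### 1.3. The inverse problem for active measurements

We recall the setting of [1]. Let $(\mathbb R\times\Sigma,\hat g)$ be a four-dimensional space-time with Cauchy time function $t$, and let $M=\{t<t_0\}$.

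**Observers.** The observers are labelled by an open set of future time-like vectors $\alpha$ based in $\{t<0\}$. For a metric $g$ near $\hat g$, let $\mu_{g,\alpha}:[-1,1]\to M$ be the $g$-geodesic with velocity $\alpha$ at a fixed parameter value. One observer, $\mu_g$, is singled out. Put $\mu=\mu_{\hat g}$ and $p^\pm=\mu(s_\pm)$, where $-1<s_-<s_+<1$ and $t(p^-)>0$. For a small $r>0$, the observation and source regions are
$$U_g=\bigcup_\alpha\mu_{g,\alpha}((-1,1)),\qquad W_g=\bigcup_{s_-<s<s_+-r}I_g(\mu_g(s),\mu_g(s+r)).$$
We write $U=U_{\hat g}$.

**Equations.** A source is a pair $F=(P,Q)$ of a symmetric 2-tensor and an $\mathbb R^K$-valued function. The metric $g$ and the fields $\phi=(\phi_\ell)_{\ell=1}^L$ satisfy
$$\operatorname{Ein}_{\hat g}(g)=T(g,\phi)+\Pi,\qquad \Box_g\phi-m\phi=S,\qquad (g,\phi)=(\hat g,\hat\phi)\ \text{ for } t<0, \tag{1}$$
where
$$T(g,\phi)=\sum_\ell\Big(d\phi_\ell\otimes d\phi_\ell-\tfrac12\big(\langle d\phi_\ell,d\phi_\ell\rangle_g+m\phi_\ell^2\big)g\Big),\qquad \Pi=P+Q_Kg.$$
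Here $\Box_g=\operatorname{div}_g\operatorname{grad}_g$, and $\operatorname{Ein}_{\hat g}$ is the Einstein tensor reduced in the $\hat g$-wave gauge. The signs of $m$ and $S$ play no role. The background $(\hat g,\hat\phi)$ solves (1) with $F=0$. From Assumption S of [1] we need the above form of $\Pi$ and three properties.

**(S1)** $S=\mathcal S(Q,\operatorname{div}_g\Pi)$, where $\mathcal S:\mathbb R^K\oplus T_x^*M\to\mathbb R^L$ is linear and depends smoothly on $x$ and on the values of $g,\phi,d\phi$ at $x$.

**(S2)** At the background, $\mathcal S$ is surjective for $x\in U$.

**(S3)** For small sources supported in $U\cap I^+(p^-)$, the solutions obey the conservation law $\operatorname{div}_g(T+\Pi)=0$. By (1), this says that $\operatorname{div}_g\Pi+\sum_\ell S_\ell\,d\phi_\ell=0$.

As in [1], we only consider perturbations so small that $t$ is a Cauchy time function for $g$, the observers are time-like, $W_g\subset U_g$, and the conservation law holds.

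We use the standard theory of the direct problem [14, Chapter VI and Appendix III], [15]. Solutions of (1) are unique and equal the background outside $J_g^+(\operatorname{supp}F)$. If $F=\sum_j\varepsilon_jF_j$, with smooth $F_j$ compactly supported in $U\cap I^+(p^-)$, the solution exists for small $\varepsilon$ and is smooth in $(\varepsilon,x)$. The conservation law implies the gauge condition that $\mathrm{id}:(M,g)\to(M,\hat g)$ is a wave map.

**Data.** Fix $\delta>0$. A smooth solution $(g,\phi,F)$ is *admissible* if

- $F\in C_0^\infty(W_g)$ and $J_g^+(\operatorname{supp}F)\cap J_g^-(\operatorname{supp}F)\subset W_g$;
- in Fermi coordinates along the central observer, $F$ and the perturbation of the metric have $C^{16}$-norms less than $\delta$.

The data set $\mathcal D(\hat g,\hat\phi,\delta)$ consists of the restrictions of the admissible solutions to $U_g$, up to diffeomorphism.

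**Theorem 1.2.** *Let $(M,\hat g,\hat\phi)$ and $(M',\hat g',\hat\phi')$ be two backgrounds whose observation regions are identified by an isometry. Assume that they have the same $\mathcal S$, satisfying (S1)–(S3). If $\mathcal D(\hat g,\hat\phi,\delta)=\mathcal D(\hat g',\hat\phi',\delta)$ for some $\delta>0$, then there is a diffeomorphism $\Psi:I(p^-,p^+)\to I'(p^-,p^+)$ such that $\Psi^*\hat g'$ is conformal to $\hat g$.*

The identifications here are understood to respect the observers. This is how the data are used in [1, Lemma 4.3], and it is built into the formulation by Fermi coordinates in [3]. Explicitly, for each admissible $(g,\phi,F)$ on either manifold there are an admissible $(g',\phi',F')$ on the other and a diffeomorphism $\Theta:U_g\to U_{g'}$ such that
$$\Theta^*(g',\phi',F')=(g,\phi,F),\qquad \Theta\circ\mu_{g,\alpha}=\mu_{g',\alpha}. \tag{2}$$
Taking $F=0$ shows that $\hat\phi=\hat\phi'$ in $U$.

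### 1.4. Earlier results and the idea of the proof

The proof in [1] uses the interaction of four conormal waves. The same scheme underlies the published version [3] and the work of Uhlmann and Wang [4], who also recover the conformal factor. In [1] it requires paired Lagrangian distributions, a proof that a fourth order symbol is generically non-zero, and an analysis of singularities in non-smooth normal coordinates. The waves are controlled only up to cut points, so the diamond is then reconstructed layer by layer.

We keep from [1] the idea of differentiating the solution with respect to several sources to create a new wave in the unknown region. Section 2 shortens the argument of [1, 2] that uses arrival times as coordinates.

We also borrow from work on other equations. Three waves replace four in [5, 7], and Gaussian beams are used as incoming waves in [6, 7]. The expansion of the wave produced by two beams, Lemma 3.1(ii), appears for scalar equations in [8]. In [7, 9] the geometry is recovered through a three-to-one scattering relation, and [9] allows the incoming rays to pass their cut points. We do not need that relation.

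The simplification comes from three observations.

1. If three beams are purely scalar at their crossing point, only one type of interaction contributes to the scalar wave that they produce. Its coefficient (8) never vanishes. Up to normalization, it is the classical amplitude for gravitational scattering of identical massless scalar particles, cf. [16].
2. The space-time volume, weighted by a function of the scalar fields, is independent of the gauge and detects this wave. The use of scalar fields as coordinates is familiar in physics, see [17].
3. If the beams cross at the *first* meeting point of two of the rays, and we observe on the boundary of its causal future, no other crossing contributes. This gives an inclusion between causal futures in the two space-times, and symmetry makes it an equality.

## 2. Proof for the light observation sets

Theorem 1.1 is the case $E(q)=\mathcal P_U(q)$ of the next result. For Theorem 1.2 we will take $E(q)=U\cap J^+(q)$.

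**Proposition 2.1.** *Theorem 1.1 holds with $\mathcal P_U(q)$ replaced by any sets $E(q)$ such that*
$$U\cap\partial J^+(q)\subset E(q)\subset U\cap J^+(q),$$
*and likewise in $M'$.*

**Proof.** *Step 1. Arrival times.* Foliate a tube around $\mu$ in $U$ by curves $\mu_z:[s_-,s_+]\to U$, where $z$ lies in a ball $B\subset\mathbb R^{n-1}$ and $\mu_0=\mu$. By (C1) and compactness, we can shrink $B$ so that each $\mu_z$ is time-like, starts outside $J^+(q)$ and ends in $I^+(q)$, for all $q$ near $\overline V$. We arrange the same for $\Phi\circ\mu_z$ and $\overline{V'}$. Put
$$f(q,z)=\min\{s:\mu_z(s)\in J^+(q)\}.$$
Then $\mu_z(s)\notin J^+(q)$ for $s<f(q,z)$, and $\mu_z(s)\in I^+(q)$ for $s>f(q,z)$. Both conditions are open, so $f$ is continuous. The graph of $f(q,\cdot)$ is the part of $\partial J^+(q)$ in the tube. Hence $f(q,z)$ is the first time at which $\mu_z$ meets $E(q)$, and the hypothesis gives
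$$\{f(q,\cdot):q\in V\}=\{f'(q',\cdot):q'\in V'\}.$$

*Step 2. Regular observers.* Call $z$ *regular for $q$* if $y=\mu_z(f(q,z))$ equals $\exp_q\xi$ with $\xi$ regular. Let $\eta$ be the velocity at $y$ of this geodesic. We claim:

(a) the regular $z$ form an open dense subset of $B$;

(b) for such $z$, the function $f$ is smooth near $(q,z)$, the covector $d_qf$ is a non-zero multiple of $\xi^\flat$, and the graph of $f(q,\cdot)$ has tangent space $\eta^\perp$ at $y$;

(c) as $z$ runs over a non-empty open set of regular values, the directions of $\xi$ cover an open set of null directions.

Each point $y\ne q$ of the graph is the end of a null geodesic from $q$, and the points just before $y$ come from regular vectors. This gives density.

At a regular point, use (C3) to invert the exponential map locally. This defines $\xi(\tilde q,\tilde y)$ for $(\tilde q,\tilde y)$ near $(q,y)$. Put $\sigma=\frac12g(\xi,\xi)$. The first variation formula gives $d_q\sigma=-\xi^\flat$ and $d_y\sigma=\eta^\flat$. Since $g(\eta,\dot\mu_z)\ne0$, the equation $\sigma(\tilde q,\mu_{\tilde z}(s))=0$ has a smooth local solution $s(\tilde q,\tilde z)$. The corresponding null vectors are regular by (C3), so $s=f$. This proves (a) and (b).

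Every null vector at $q$ near $\xi$ is regular and leads to a point of the graph near $y$. This proves (c).

*Step 3. The homeomorphism.* Suppose that two different points $q_1,q_2\in\overline V$ have the same arrival times, and let $z$ be regular for both. By (b), the two geodesics arrive at $y$ in the same direction. Thus one of them contains the other. Say $q_1\le q_2$; by causality, this order does not depend on $z$.

By (c), two such $z$ give geodesics leaving $q_1$ in different directions. Both pass through $q_2$. Follow one of them to $q_2$, and then the other to its end point $y\in\partial J^+(q_1)$. This path is broken, which contradicts (C2).

So $q\mapsto f(q,\cdot)$ is a continuous injection of the compact set $\overline V$ into the product space $\mathbb R^B$. It is therefore a homeomorphism onto its image. The same holds in $M'$, and Step 1 gives a homeomorphism $\Psi:V\to V'$ with
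$$f'(\Psi(q),z)=f(q,z). \tag{3}$$

*Step 4. The smooth and conformal structures.* Fix $q$, and consider the open dense set of $z$ that are regular for both $q$ and $\Psi(q)$. By (b) and (c), the differentials of the functions $f'(\cdot,z)$ at $\Psi(q)$ cover an open set of null directions. As $n\ge3$, they span the cotangent space. Hence $n$ of these functions form a chart near $\Psi(q)$, and (3) shows that $\Psi$ is smooth near $q$. By symmetry, $\Psi$ is a diffeomorphism.

By (3) and (b), $\Psi^*$ maps these null covectors to null covectors. So the quadratic form $\zeta\mapsto\langle\Psi^*\zeta,\Psi^*\zeta\rangle_g$ vanishes on an open part of the null cone of $g'$. By analyticity it vanishes on the whole cone, and it is therefore a multiple of $\langle\zeta,\zeta\rangle_{g'}$. The signature forces the factor to be positive. $\square$

## 3. Gaussian beams for the Einstein equations in the wave gauge

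From now on $\nabla$, $\Box$, $\operatorname{div}$ and $\langle\cdot,\cdot\rangle$ refer to $\hat g$, which we also use to identify vectors with covectors. A dot denotes summation over $\ell$, and $a\odot b=a\otimes b+b\otimes a$. All products are extended complex bilinearly.

A *small diamond* is a set $D=I(\mu(s_0),\mu(s_1))$ with $s_-<s_0<s_1<s_+$ and $s_1-s_0<r$. It is causally convex, and its closure lies in $W_{\hat g}$. We fix such a set $D$.

### 3.1. Expansion with respect to the sources

Let $\overline\Pi=\Pi-\frac12(\operatorname{tr}_g\Pi)g$. After reversing the trace and using the gauge condition, (1) becomes
$$\begin{aligned}g^{cd}\nabla_c\nabla_dg_{ab}+2\,\partial_a\phi\cdot\partial_b\phi+N_{ab}&=-2\overline\Pi_{ab},\\ g^{cd}\nabla_c\nabla_d\phi-m\phi&=S.\end{aligned} \tag{4}$$
Here $N$ is a quadratic form in $\nabla g$ with coefficients depending on $g$, plus a smooth function of $(x,g,\phi)$. This is the usual formula for the reduced Ricci tensor [14, Section VI.7].

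Let $F=\sum_{j=1}^3\varepsilon_jF_j$ with $F_j\in C_0^\infty(D)$. For non-empty $I\subset\{1,2,3\}$, put
$$u_I=(h_I,\psi_I)=\Big(\prod_{j\in I}\partial_{\varepsilon_j}\Big)(g,\phi)\Big|_{\varepsilon=0}.$$
These waves are supported in $J^+(p^-)$. They are multilinear in the sources, so we may allow complex $F_j$. Since $\nabla\hat g=0$, the linearization of the left side of (4) is
$$\mathcal L(h,\psi)=\Big(\Box h+2\sum_\ell d\hat\phi_\ell\odot d\psi_\ell,\ \Box\psi\Big)+\text{terms without derivatives of }(h,\psi). \tag{5}$$
With $\Pi_j=P_j+(Q_j)_K\hat g$, we have
$$\mathcal Lu_j=\big(-2\overline\Pi_j,\ \mathcal S(Q_j,\operatorname{div}\Pi_j)\big), \tag{6}$$
where the trace and $\mathcal S$ are taken at the background. For $|I|\ge2$, the expression $\mathcal Lu_I$ is a sum of products with smooth coefficients. The factors in each product are derivatives of waves $u_J$ or sources $F_j$, and their index sets partition $I$ into at least two parts.

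### 3.2. Wave packets

A *ray* is a future inextendible null geodesic issuing from a point of $D$, with the initial point omitted. Two null geodesics are *distinct* if they are not parts of one maximal geodesic. Distinct rays are nowhere tangent. Their intersection is therefore closed and discrete, and it has a first point if it is non-empty.

Let $\xi\ne0$ be a parallel field tangent to a null geodesic $\gamma$, with either time orientation. A *phase* for $(\gamma,\xi)$ is a smooth complex function $\theta$ on a tubular neighborhood of $\gamma$ such that

- $\theta=0$ and $d\theta=\xi$ on $\gamma$;
- locally, $\operatorname{Im}\theta\ge c\operatorname{dist}(\cdot,\gamma)^2$ with $c>0$, for an auxiliary Riemannian distance;
- $\langle d\theta,d\theta\rangle$ vanishes to infinite order on $\gamma$.

Phases exist, and a phase given near a segment can be continued along the whole geodesic, through any conjugate points. This is the basic fact on Gaussian beams [10], see also [7, Section 3]. For rays we take the tubular neighborhoods inside $I^+(p^-)$.

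Let $\lambda\to\infty$ be a parameter. A family of smooth sections is *negligible* in an open set if it and all its derivatives are $O(\lambda^{-\infty})$ there, locally uniformly. Let $\theta$ be a phase or a sum of phases. A *packet* of order $k$ with phase $\theta$ is a family
$$w=ae^{i\lambda\theta}+\text{negligible},\qquad a\sim\lambda^ka_0+\lambda^{k-1}a_1+\cdots\ \text{ in }C^\infty_{loc},$$
where $a$ is supported in a fixed closed subset of $M$ contained in the domain of $\theta$. Its *leading coefficient* is the restriction of $a_0$ to $\{\operatorname{Im}\theta=0\}$. It is negligible near every other point.

Under multiplication, phases and orders add. Differentiation raises the order by one and multiplies the leading coefficient by $i\,d\theta$.

We use the energy estimate in the following form.

**(E)** If $w$ is supported in $J^+(p^-)$, and $\mathcal Lw$ is negligible in an open set $\Omega=J^-(\Omega)$, then $w$ is negligible in $\Omega$.

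This follows from finite speed of propagation and the continuity of the retarded solution operator [13, Chapter 3]. Finally, define the transport operator $\mathcal T$ by
$$e^{-i\lambda\theta}\mathcal L(ae^{i\lambda\theta})=-\lambda^2\langle d\theta,d\theta\rangle a+i\lambda\mathcal Ta+\mathcal La.$$

**Lemma 3.1.** *Let $w$ be supported in $J^+(p^-)$, and let $\mathcal Lw$ be a packet with phase $\theta$ and coefficients $c_0,c_1,\dots$*

*(i) Let $\theta$ be a phase for a ray $\gamma$, and let $\mathcal Lw$ have order $k+1$. Then $w$ is a packet of order $k$ with phase $\theta$. Its leading coefficient solves $i\mathcal Ta_0=c_0$ along $\gamma$ and vanishes near the start of $\gamma$.*

*(ii) Let $\theta=\theta_1+\theta_2$, where the $\theta_j$ are phases for distinct rays $(\gamma_j,\xi_j)$. Then $w$ is a packet with phase $\theta$. If $\mathcal Lw$ has order $k+2$ near $q\in\gamma_1\cap\gamma_2$, then $w$ has order $k$ near $q$, and the leading coefficients satisfy $-2\langle\xi_1,\xi_2\rangle a_0=c_0$ at $q$.*

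**Proof.** (i) Amplitudes that vanish to infinite order on $\gamma$ give negligible packets. So it suffices to solve $i\mathcal Ta_n+\mathcal La_{n-1}=c_n$ to infinite order on $\gamma$. These are linear ordinary differential equations along $\gamma$ for the transversal Taylor coefficients. We solve them recursively with zero initial data.

(ii) On $\gamma_1\cap\gamma_2$ we have $\langle d\theta,d\theta\rangle=2\langle\xi_1,\xi_2\rangle\ne0$, because non-parallel null vectors are not orthogonal. Cut off the $c_n$ to small neighborhoods of these points, which causes a negligible error. Then solve
$$-\langle d\theta,d\theta\rangle a_n+i\mathcal Ta_{n-1}+\mathcal La_{n-2}=c_n$$
recursively by division. This construction is local.

In both cases Borel's lemma gives a packet that solves the equation up to a negligible error. By (E), it differs negligibly from $w$. $\square$

### 3.3. Beams that are scalar at a given point

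Along a ray, put $\mathcal T_0=2\nabla_\xi+\Box\theta$. For an amplitude with metric part $A$ and scalar part $a$, (5) gives
$$\mathcal T(A,a)=\big(\mathcal T_0A+2\,\xi\odot(a\cdot d\hat\phi),\ \mathcal T_0a\big). \tag{7}$$
A scalar beam thus acquires a metric part as it travels. This part has the form $\xi\odot b$, and we can cancel it in advance.

**Lemma 3.2.** *Let $\theta$ be a phase for a ray $\gamma$, let $q\in\gamma$, and let $e\in\mathbb R^L$. There is a source, which is a packet with phase $\theta$ supported in a compact subset of $D\setminus\{q\}$, whose linearized wave has order $0$ and leading coefficient $(0,e)$ at $q$.*

**Proof.** Solve $\mathcal T_0a=0$ and $\mathcal T_0b=-2a\cdot d\hat\phi$ along $\gamma$, with $a(q)=e$ and $b(q)=0$. Then $\mathcal T(\xi\odot b,a)=0$. Let $\rho$ be a function on $\gamma$ that rises from $0$ to $1$ in a compact segment of $\gamma\cap D$ before $q$. We get
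$$i\mathcal T(\rho\,\xi\odot b,\ \rho a)=(\xi\odot\beta,\ c),$$
with $\beta$ and $c$ supported in that segment. By Lemma 3.1(i), it suffices to make the right side of (6) a packet of order $1$ with this leading coefficient.

Extend $\beta$ and $c$ smoothly. Here and below, all coefficients are supported near the segment. By (S2), there are $Q^0$ and $R^0$ with $\mathcal S(Q^0,R^0)=c$. Put
$$Q=\lambda Q^0e^{i\lambda\theta},\qquad \Pi=(\lambda\Pi^0+\Pi^1)e^{i\lambda\theta},\qquad P=\Pi-Q_K\hat g,$$
where
$$\Pi^0=-\tfrac12\big(d\theta\odot\beta-\langle d\theta,\beta\rangle\hat g\big).$$
Then $-2\overline{\Pi^0}=d\theta\odot\beta$, as required.

Moreover, $\Pi^0(d\theta,\cdot)=-\frac12\langle d\theta,d\theta\rangle\beta$ vanishes to infinite order on $\gamma$. Hence $\operatorname{div}\Pi$ has order $1$ and leading coefficient $\operatorname{div}\Pi^0+i\Pi^1(\xi,\cdot)$. Contraction with $\xi\neq0$ maps symmetric tensors onto covectors, so we can choose $\Pi^1$ to make this coefficient equal to $R^0$. $\square$

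### 3.4. Interaction of three beams

**Proposition 3.3.** *Let $(\gamma_j,\xi_j)$, $j=1,2,3$, be pairwise distinct rays with phases $\theta_j$. Let $F_j$ be packets with these phases, supported in a compact subset of $D$.*

*(i) For $|I|\le2$, the wave $u_I$ is a packet with phase $\sum_{j\in I}\theta_j$. Also, $\mathcal Lu_{123}$ is a packet with phase $\theta_1+\theta_2+\theta_3$, and $u_{123}$ is negligible outside $J^+(\gamma_1\cap\gamma_2)$.*

*(ii) Suppose that all three rays pass through $q$, and that the $F_j$ are given by Lemma 3.2 with one unit vector $e$. Put $\omega_{jk}=\langle\xi_j,\xi_k\rangle$ at $q$. Then $\mathcal Lu_{123}$ has order $2$ near $q$, and the scalar part of its leading coefficient at $q$ is $\kappa e$, where*
$$\kappa=2\,\omega_{12}\,\omega_{13}\,\omega_{23}\Big(\frac1{\omega_{12}^2}+\frac1{\omega_{13}^2}+\frac1{\omega_{23}^2}\Big)\ne0. \tag{8}$$

**Proof.** (i) Apply Lemma 3.1(i) to $u_j$, and then Lemma 3.1(ii) to $u_{jk}$. The product structure of $\mathcal Lu_{123}$ shows that it is a packet. In particular, it is negligible outside $\gamma_1\cap\gamma_2$. The set $J^+(\gamma_1\cap\gamma_2)$ is empty or is the causal future of one point, so (E) applies to its complement.

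(ii) Near $q$ the sources vanish, and each term of (4) contains at most two derivatives in total. So $\mathcal Lu_{jk}$ has order $2$ there, $u_{jk}$ has order $0$, and $\mathcal Lu_{123}$ has order $2$. Any product containing a first order metric wave $h_j$, or a derivative of it, contributes nothing to the leading coefficient at $q$. The same is true of products with fewer than two derivatives of the waves. Omitting such terms, (4) gives
$$(\mathcal Lu_{jk})_{\rm metric}=-2\sum_\ell d\psi_{j,\ell}\odot d\psi_{k,\ell},\qquad (\mathcal Lu_{123})_{\rm scalar}=\sum h_{jk}^{cd}\,\nabla_c\nabla_d\psi_l.$$
The last sum runs over the three splittings $\{j,k\}\cup\{l\}=\{1,2,3\}$.

The first expression has leading coefficient $2\,\xi_j\odot\xi_k$ at $q$. By Lemma 3.1(ii), that of $h_{jk}$ is $-\xi_j\odot\xi_k/\omega_{jk}$. That of $\nabla\nabla\psi_l$ is $-(\xi_l\otimes\xi_l)\,e$. So the second expression has leading coefficient
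$$2\sum\frac{\omega_{jl}\,\omega_{kl}}{\omega_{jk}}\,e=\kappa e.\qquad\square$$

## 4. Observations in scalar field coordinates

We now assume the hypotheses of Theorem 1.2. A small diamond is a union of time-like curves that stay in $U$, so it is the same set in both manifolds.

### 4.1. Using the same source in both space-times

The next lemma plays the role of [1, Lemma 4.3] and rests on the same use of wave maps.

**Lemma 4.1.** *Let $F=\sum_j\varepsilon_jF_j$ with real $F_j\in C_0^\infty(D)$. For small $\varepsilon$, the relations (2) hold with $F'=F$.*

**Proof.** Put $D_g=I_g(\mu_g(s_0),\mu_g(s_1))$. For small $\varepsilon$ we have $\operatorname{supp}F\subset D_g\subset U\cap W_g$, and $(g,\phi,F)$ is admissible. Take $(g',\phi',F')$ and $\Theta$ as in (2). It suffices to show that $\Theta=\mathrm{id}$ on $D_g$.

The diamonds $D_g$ and $D_{g'}$ are causally convex and lie in the observed regions. So $\Theta$ maps one onto the other and preserves their causal relations. Let $x=\mu_{g,\alpha}(s)\in D_g\setminus J_g^+(\operatorname{supp}F)$. Then $\Theta(x)=\mu_{g',\alpha}(s)$ lies outside $J_{g'}^+(\operatorname{supp}F')$. Neither observer has yet been perturbed, so $\Theta(x)=x$. Thus the closure $Z$ of $\{\Theta\ne\mathrm{id}\}$ in $D_g$ is contained in $J_g^+(\operatorname{supp}F)$.

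Suppose that $z\in Z$. The set $Z\cap J_g^-(z)$ is compact, so $t$ attains its minimum there at some point $x$. Then $\Theta=\mathrm{id}$ near each point of $D_g\cap J_g^-(x)$ other than $x$, and $\Theta(x)=x$ by continuity.

By the gauge conditions for $g$ and $g'$, both $\mathrm{id}$ and $\Theta$ are wave maps from a neighborhood of $x$, with metric $g$, to $(U,\hat g)$. They have the same Cauchy data near a cross-section of $J_g^-(x)$ just below $x$. By local uniqueness for semilinear wave equations, they agree near $x$. This contradicts $x\in Z$. $\square$

### 4.2. Detection by a weighted volume

For a ray $\gamma$, let $\gamma'$ be the ray in $M'$ with the same initial data. Since $D$ is causally convex, a maximal null geodesic of either manifold meets $D$ in at most one segment. Hence distinct rays in $M$ give distinct rays in $M'$.

Take rays and sources as in Proposition 3.3, and continue the phases from $D$ along the $\gamma_j'$. Then part (i) of that proposition also holds for the waves $u_I'$ that the same sources produce in $M'$.

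**Lemma 4.2.** *Let $y\in U\cap I^+(p^-)$ lie outside $\overline{\gamma_1}$, $\overline{\gamma_1'}$ and $J'^+(\gamma_1'\cap\gamma_2')$. Let $\theta_0$ be a phase for a null geodesic through $y$. Then there are a neighborhood $O$ of $y$ and a smooth map $\nu:O\to\mathbb C^L$, with $\nu(y)\ne0$, such that the following holds.*

*For each $\chi\in C_0^\infty(O)$ there is a packet $f_0$ supported in $\operatorname{supp}\chi$, with phase $\theta_0$, order $1$ and leading coefficient $(0,i\chi\nu)$, such that*
$$\int\langle f_0,u_{123}\rangle\,d\mathrm{vol}_{\hat g}=O(\lambda^{-\infty}) \tag{9}$$
*for every choice of the packets $F_j$.*

**Proof.** Linearize (S3) with $Q=0$. This shows that $\operatorname{div}P$ is a linear combination of the $d\hat\phi_\ell$. Since $\operatorname{div}P(y)$ is arbitrary, these covectors span $T_y^*M$. Renumber the fields and put $X=(\phi_1,\dots,\phi_4)$, so that the background value $\hat X$ is a chart near $y$. Choose $O\subset U$ with compact closure in this chart and in the domain of $\theta_0$, and disjoint from the three sets in the statement.

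For real sources and $G\in C_0^\infty(\hat X(O))$, we claim that
$$\int_OG(X)\,d\mathrm{vol}_g=\int_OG(X')\,d\mathrm{vol}_{g'}\qquad\text{for small }\varepsilon. \tag{10}$$
The map $\alpha\mapsto\mu_{\hat g,\alpha}(s)$ is a submersion for each $s$. After shrinking $O$, we can therefore write $x=\mu_{\hat g,\alpha(x)}(s)$ near $\overline O$, with $\alpha(x)$ smooth. The maps $x\mapsto\mu_{g,\alpha(x)}(s)$ and $x\mapsto\mu_{g',\alpha(x)}(s)$ tend to the identity in $C^1$ as $\varepsilon\to0$. By Lemma 4.1 and (2), so does $\Theta$. Both integrands are supported in a fixed compact subset of $O$, so the change of variables $\Theta$ proves (10).

Apply $\partial_{\varepsilon_1}\partial_{\varepsilon_2}\partial_{\varepsilon_3}$ to (10) at $\varepsilon=0$. The resulting identity is multilinear, so it extends to complex $F_j$ and $G$. Its left side is
$$\int\langle f_0,u_{123}\rangle\,d\mathrm{vol}_{\hat g}+\text{product terms},\qquad f_0=\Big(\tfrac12G(\hat X)\hat g,\ (\partial_\ell G)(\hat X)\Big),$$
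where the scalar components with $\ell>4$ are zero.

Choose $G$ so that $G(\hat X)=\chi e^{i\lambda\theta_0}$. Then $f_0$ has the stated form, with $\nu$ defined by $\sum_{\ell\le4}\nu_\ell\,d\hat\phi_\ell=d\theta_0$ and $\nu_\ell=0$ for $\ell>4$.

Each product term contains $u_1$, $u_{12}$ or $u_{13}$. These are negligible in $O$, because $O$ misses $\gamma_1$, and the other factors grow at most polynomially in $\lambda$. The same holds in $M'$. There $u'_{123}$ is also negligible in $O$, by Proposition 3.3(i). This proves (9). $\square$

## 5. Determination of causal futures from the measurements

**Proposition 5.1.** *For distinct rays $\gamma_1,\gamma_2$ from a small diamond,*
$$U\cap J^+(\gamma_1\cap\gamma_2)=U\cap J'^+(\gamma_1'\cap\gamma_2').$$

**Proof.** By symmetry it suffices to prove the inclusion $\subset$. We may assume that $\gamma_1\cap\gamma_2$ has a first point $q$, so that the left side is $U\cap J^+(q)$. Call the right side $E'$.

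Every observer starts outside $J^+(q)$, and an observer that enters $E'$ stays there. It is therefore enough to show that each $y\in U\cap\partial J^+(q)$ lies in $E'$. The set $E'$ is closed in $U$, and curves are nowhere dense in the three-dimensional hypersurface $\partial J^+(q)$. So we may assume that $y$ lies outside the closures of $\gamma_1$, $\gamma_2$ and $\gamma_1'$. Suppose, for a contradiction, that $y\notin E'$.

*Step 1. The outgoing geodesic.* Let $\gamma_0$ be a null geodesic from $q$ to $y$. It is distinct from $\gamma_1$ and $\gamma_2$, since these miss $y$. Extend it maximally to the past, and so little beyond $y$ that the piece after $y$ misses $\gamma_1$. Then
$$\gamma_0\cap\gamma_1\cap\gamma_2=\{q\}. \tag{11}$$
Indeed, there is no common point before $q$, by the choice of $q$. If $x$ were a common point between $q$ and $y$, we could follow $\gamma_1$ from $q$ to $x$ and then $\gamma_0$ to $y$. By (C2), this broken path would give $q\ll y$.

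*Step 2. The third ray.* Any three pairwise non-parallel null vectors are linearly independent. So the directions of $\gamma_0,\gamma_1,\gamma_2$ at $q$ span a Lorentzian 3-space, whose null directions form a circle. Choose a fourth direction on this circle, close to that of $\gamma_1$. Its geodesic passes through $D$ before $q$, and gives a ray $\gamma_3$.

The four directions are linearly dependent, while any three are independent. We can therefore choose non-zero parallel tangent fields $\xi_j$ along the $\gamma_j$ with
$$\xi_0+\xi_1+\xi_2+\xi_3=0\quad\text{at }q. \tag{12}$$
Let $\theta_0,\dots,\theta_3$ be corresponding phases.

*Step 3. The test beam.* Take $f_0$ from Lemma 4.2, with $\chi\ge0$ and $\chi(y)=1$. Let $v$ be the advanced solution of $\mathcal L^tv=f_0$, where $\mathcal L^t$ is the formal transpose. The proof of Lemma 3.1(i), with time reversed, shows that $v$ is a packet of order $0$ with phase $\theta_0$. By (5), its leading coefficient $(A,a)$ satisfies
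$$\mathcal T_0A=0,\qquad \mathcal T_0a-4A(\xi_0,d\hat\phi)=\chi\nu,$$
and it vanishes on the part of $\gamma_0$ after $\operatorname{supp}\chi$.

Hence $A=0$, and $a(q)$ is the integral of $\chi\nu$ along $\gamma_0$ against a nowhere vanishing scalar function. Since $\nu(y)\ne0$, we have $a(q)\ne0$ when $\operatorname{supp}\chi$ is small. Choose a unit vector $e\in\mathbb R^L$ with $e\cdot a(q)\ne0$, and take $F_1,F_2,F_3$ from Lemma 3.2 with this $e$.

*Step 4. The limit.* The supports of $v$ and $u_{123}$ meet in a fixed compact set, so
$$\int\langle f_0,u_{123}\rangle\,d\mathrm{vol}_{\hat g}=\int\langle v,\mathcal Lu_{123}\rangle\,d\mathrm{vol}_{\hat g}.$$
The last integrand is a packet with phase $\vartheta=\theta_0+\dots+\theta_3$. By (11), it is negligible away from $q$. Near $q$ it has order $2$ and leading coefficient $\kappa\,e\cdot a(q)$, by Proposition 3.3(ii) and the fact that $A=0$.

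Use coordinates $x$ centered at $q$ with $|\det\hat g(0)|=1$. We have $\vartheta(0)=0$, and $d\vartheta(0)=0$ by (12). Since $\gamma_1$ and $\gamma_2$ are not tangent, $\operatorname{Im}\vartheta\ge c|x|^2$ near $0$. The substitution $x=\lambda^{-1/2}z$ and dominated convergence give
$$\lim_{\lambda\to\infty}\int\langle f_0,u_{123}\rangle\,d\mathrm{vol}_{\hat g}=\kappa\;e\cdot a(q)\int_{\mathbb R^4}e^{\frac i2\vartheta''(0)(z,z)}\,dz.$$
The Gaussian integral equals $(2\pi)^2\det(-i\vartheta''(0))^{-1/2}$. So the limit is non-zero, which contradicts (9). $\square$

**Proof of Theorem 1.2.** We first show that each $q\in I(p^-,p^+)$ is the first meeting point of two distinct rays from a small diamond.

If $q$ lies on $\mu$, take a small diamond containing $q$, and two distinct null geodesics through $q$ started just before $q$.

Otherwise, let $s$ be the last parameter with $\mu(s)\le q$. Then $s_-<s<s_+$ and $q\in\partial J^+(\mu(s))$. Take a small diamond $D$ containing $\mu(s)$, and a ray $\gamma_1$ from $\mu(s)$ through $q$. A small change of the direction at $q$ gives a distinct ray $\gamma_2$ from $D$ through $q$. An earlier meeting point would produce a broken null path from $\mu(s)$ to $q$, contrary to (C2).

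Now apply Proposition 5.1. Its left side contains $p^+$, so $\gamma_1'$ and $\gamma_2'$ meet. Their first meeting point $q'$ satisfies
$$U\cap J^+(q)=U\cap J'^+(q').$$
This set contains points of $\mu$ before $p^+$, so $q'\ll p^+$. Also $p^-\ll q'$, because $q'$ lies on a ray from a small diamond. Interchanging the two manifolds, we conclude that
$$\{U\cap J^+(q):q\in I(p^-,p^+)\}=\{U\cap J'^+(q'):q'\in I'(p^-,p^+)\}.$$

Finally, choose $-1<\tilde s_-<s_-$ and $s_+<\tilde s_+<1$. In each manifold, the diamond between $p^-$ and $p^+$ is relatively compact in $I^-(\mu(\tilde s_+))\setminus J^-(\mu(\tilde s_-))$. Proposition 2.1, applied to $\mu|_{[\tilde s_-,\tilde s_+]}$ with $\Phi=\mathrm{id}$ and $E(q)=U\cap J^+(q)$, gives the required conformal diffeomorphism. $\square$

## References

[1] Y. Kurylev, M. Lassas, G. Uhlmann, *Determination of structures in the space-time from local measurements: a detailed exposition*, arXiv:1305.1739.

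[2] Y. Kurylev, M. Lassas, G. Uhlmann, *Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations*, Invent. Math. 212 (2018); arXiv:1405.3386.

[3] Y. Kurylev, M. Lassas, L. Oksanen, G. Uhlmann, *Inverse problem for Einstein-scalar field equations*, Duke Math. J. 171 (2022); arXiv:1406.4776.

[4] G. Uhlmann, Y. Wang, *Determination of space-time structures from gravitational perturbations*, Comm. Pure Appl. Math. 73 (2020); arXiv:1806.06461.

[5] X. Chen, M. Lassas, L. Oksanen, G. Paternain, *Detection of Hermitian connections in wave equations with cubic non-linearity*, J. Eur. Math. Soc. 24 (2022).

[6] A. Feizmohammadi, L. Oksanen, *Recovery of zeroth order coefficients in non-linear wave equations*, J. Inst. Math. Jussieu 21 (2022).

[7] A. Feizmohammadi, M. Lassas, L. Oksanen, *Inverse problems for non-linear hyperbolic equations with disjoint sources and receivers*, Forum Math. Pi 9 (2021); arXiv:2006.12158.

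[8] M. Lassas, T. Liimatainen, V. Pohjola, T. Tyni, *Gaussian beam interactions and inverse source problems for nonlinear wave equations*, arXiv:2510.11494.

[9] P. Hintz, A. Sá Barreto, G. Uhlmann, Y. Zhang, *Inverse nonlinear scattering by a metric*, arXiv:2411.09671.

[10] J. Ralston, *Gaussian beams and the propagation of singularities*, in Studies in Partial Differential Equations, MAA Stud. Math. 23, 1982.

[11] B. O'Neill, *Semi-Riemannian Geometry*, Academic Press, 1983.

[12] J. Beem, P. Ehrlich, K. Easley, *Global Lorentzian Geometry*, 2nd ed., Marcel Dekker, 1996.

[13] C. Bär, N. Ginoux, F. Pfäffle, *Wave Equations on Lorentzian Manifolds and Quantization*, EMS, 2007.

[14] Y. Choquet-Bruhat, *General Relativity and the Einstein Equations*, Oxford University Press, 2009.

[15] T. Hughes, T. Kato, J. Marsden, *Well-posed quasi-linear second-order hyperbolic systems with applications to nonlinear elastodynamics and general relativity*, Arch. Rational Mech. Anal. 63 (1977).

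[16] B. DeWitt, *Quantum theory of gravity. III. Applications of the covariant theory*, Phys. Rev. 162 (1967).

[17] K. Rejzner, *Effective quantum gravity observables and locally covariant QFT*, arXiv:1603.06993.
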